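\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wh}{\widehat\omega}
\newcommand{\we}{\omega^{\epsilon}}
\newcommand{\pe}{\varphi_{\epsilon}}
\newcommand{\nb}{\overline\nabla}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Scalar curvature along the conical K\"ahler-Ricci flow]{A Short Proof of the Scalar Curvature Bound for the Conical K\"ahler-Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Edwards' scalar curvature bound for the conical K\"ahler-Ricci flow with semi-ample twisted canonical bundle. One differential inequality replaces the gradient and Laplacian estimates, and no auxiliary Monge-Amp\`ere equations or higher order estimates are used. We also correct the statement at the initial time: the upper bound holds for every cone angle, while the lower bound extends to $t=0$ exactly when the angle is at most $\pi$.
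\end{abstract}

\maketitle

\section{Introduction}

Z.~Zhang \cite{Zh} proved that the normalized K\"ahler-Ricci flow has bounded scalar curvature on a minimal model of general type, and Song-Tian \cite{SoTi11} extended this to all manifolds with semi-ample canonical bundle. Both arguments adapt Perelman's estimates for the Ricci potential in the Fano case \cite{SesTi}.

The flow of metrics with cone singularities was constructed by Chen-Wang \cite{ChenWang}, Liu-Zhang \cite{LiZh} and Shen \cite{Shen}. Edwards \cite{Ed} carried the theorem of Song-Tian over to this setting. Related bounds were later obtained by Nomura \cite{No} at finite time singularities and by Y.~Zhang \cite{YZh} for short times and on submersions. Our purpose is to give a simpler proof of Edwards' theorem.

Let $(M,\omega_0)$ be a compact K\"ahler manifold, $D$ a smooth divisor with defining section $S$, and $h$ a smooth Hermitian metric on $\mathcal O_M(D)$. For $0<\beta<1$ and small $k>0$, the normalized conical K\"ahler-Ricci flow with cone angle $2\pi\beta$ is
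\begin{equation}\label{eq:CKRF}
\begin{cases}
\frac{\partial}{\partial t}\omega=-\Ric(\omega)-\omega+2\pi(1-\beta)[D],\\
\omega(0)=\omega^*=\omega_0+k\ddbar\|S\|_h^{2\beta}.
\end{cases}
\end{equation}
We write $R=\tr_\omega\Ric(\omega)$ for its scalar curvature on $M\setminus D$.

\begin{thm}\label{main}
Let $n=\dim M$. Suppose that $\pi:M\to Z$ is a holomorphic map to a compact K\"ahler manifold $(Z,\omega_Z)$, with image an irreducible normal subvariety $Y$, such that $D=\pi^*D'$ for a divisor $D'$ on $Y$ and
\[ \pi^*\omega_Z\in 2\pi c_1(K_M+(1-\beta)D). \]
For every $\omega_0$ and $h$ there is $k_0>0$ such that, for each $0<k<k_0$, the following hold on $(M\setminus D)\times[0,\infty)$ for some constant $C$.
\begin{enumerate}
\item[(a)] For every $\beta$ we have $-\dfrac{n}{1-e^{-t}}\leq R\leq C$.
\item[(b)] If $\beta\leq\frac12$, or if $D$ is empty, then $|R|\leq C$.
\item[(c)] If $\beta>\frac12$ and $D$ is not empty, then $R(x,0)\to-\infty$ as $x\to D$.
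\end{enumerate}
Moreover, for each $\tau>0$ we have $|R|\leq C_\tau$ for $t\geq\tau$, with $C_\tau$ independent of $k$.
\end{thm}

\begin{remark}
Under the same hypotheses, \cite[Theorem 1.1]{Ed} asserts $|R|\leq C$ on $[0,\infty)$ for every $\beta$ (we refer to the arXiv version). By (c), \emph{that assertion is false when $\beta>\frac12$ and $D\neq\emptyset$}. Since $R$ is continuous, it remains false if the slice $t=0$ is removed. The step that fails is the initial lower bound \cite[Lemma 4.2]{Ed}. Theorem \ref{main} proves the assertion in all other cases, and in this case it loses only the lower bound as $t\to0$. That $\omega^*$ can have unbounded scalar curvature was pointed out by Y.~Zhang \cite{YZh}, who proved $|R|\leq C/t$ for small $t$.
\end{remark}

\begin{remark}
The obstruction is visible on a flat elliptic curve, with $\pi$ the identity, $D$ a point, and $\|S\|_h^2=|z|^2$ near $D$. There $\omega^*=(1+k\beta^2|z|^{2\beta-2})\sqrt{-1}dz\wedge d\bar z$, so
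\[ R(\omega^*)=-\frac{(1-\beta)^2k\beta^2|z|^{2\beta-4}}{(1+k\beta^2|z|^{2\beta-2})^3}, \]
which is comparable to $-|z|^{2-4\beta}$ near $D$. On the circle $|z|^{2-2\beta}=k\beta^2$ it equals $-(1-\beta)^2/(8|z|^2)$. Hence the constant in (b) has to depend on $k$.
\end{remark}

As in \cite{Ed,LiZh,Shen}, we approximate \eqref{eq:CKRF} by smooth twisted flows and study the Ricci potential $u=\varphi+\dot\varphi$. The argument becomes shorter in three places.

First, the lower bound for $u$ is obtained in \cite{SoTi11,Ed} by solving a family of auxiliary Monge-Amp\`ere equations, estimating their solutions and gluing them in time. We deduce it from the lower bound for the scalar curvature by one integration in $t$. This use of concavity in time has precedents in \cite{TWY,GLZ,DGL}.

Second, Perelman's method, as used in \cite{Zh,SoTi11,Ed,No,JST}, bounds $|\nabla u|^2$ and then $-\Delta u$ by applying the maximum principle to two quotients in turn. We show instead that
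\[ G=(K+u^2)|\nabla u|^2-\Delta u \quad\text{satisfies}\quad \Big(\frac{\partial}{\partial t}-\Delta\Big)G\leq C-cG^2 \]
for a suitable constant $K$. The weight is that of Bernstein and Shi \cite{Shi}, and the combination is modeled on Li-Yau \cite{LY}. Keeping the two terms together also gives the upper bound down to $t=0$: there $|\nabla u|^2$ is unbounded when $\beta>\frac23$, but $G$ is always bounded above.

Third, the scalar curvature is an affine expression in $\dot\varphi$ and $\ddot\varphi$. Its bounds therefore survive uniform convergence of the potentials, and no second or higher order estimates for the approximations are needed.

Besides the existence of the flows and the standard Bochner and Schwarz formulas, we quote only the $L^\infty$ estimate for the Monge-Amp\`ere equation (Theorem \ref{Linfty}). It is used twice in \cite{Ed} and once here.

Section 2 sets up the approximation. Sections 3 and 4 bound the scalar curvature from below and the potentials from both sides. Section 5 contains the Schwarz lemma, Section 6 the inequality for $G$, and Section 7 the calculation at $t=0$. In Section 8 we pass to the limit and prove Theorem \ref{main}.

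\section{Preliminaries}

Let $\kappa=\dim Y$, $\wh=\pi^*\omega_Z$, and $\omega_t=e^{-t}\omega_0+(1-e^{-t})\wh$. Since $d\pi$ has maximal rank $\kappa$, the form $\wh^{\kappa+1}$ vanishes and $\int_M\wh^\kappa\wedge\omega_0^{n-\kappa}>0$. Also $\omega_t$ is uniformly equivalent to $e^{-t}\omega_0+\wh$. Thus
\begin{equation}\label{eq:vol}
e^{(n-\kappa)t}\omega_t^n\leq C\omega_0^n,\qquad e^{(n-\kappa)t}\int_M\omega_t^n\geq c .
\end{equation}
Here and below $C$ and $c$ are positive constants independent of $t$ and of the parameter $\epsilon$ introduced shortly. They may depend on $k$ unless we say otherwise.

Put $s=\|S\|_h^2$, normalized by $\max s=1$, and let $R_h$ be the curvature form of $h$. Fix $k_0$ with $-\frac12\omega_0\leq k_0R_h\leq\frac12\omega_0$. Choose a smooth volume form $\Omega$ with $\ddbar\log\Omega=\wh-(1-\beta)R_h$, and set $\mu=s^{\beta-1}\Omega$. The solution of \eqref{eq:CKRF} given by \cite[Theorem 1.1]{Shen} (see also \cite[Section 2.2]{YZh}) has the form $\omega=\omega_t+\ddbar\varphi$, where
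\begin{equation}\label{eq:CMA}
\dot\varphi+\varphi=\log\frac{e^{(n-\kappa)t}\omega^n}{\mu},\qquad \varphi(0)=ks^\beta .
\end{equation}
The potential $\varphi$ is smooth on $(M\setminus D)\times[0,\infty)$ and bounded on finite time intervals. We need nothing else about it.

Let $\gamma=\sqrt{-1}\nabla S\wedge\overline{\nabla S}$. This form is smooth and semi-positive, has rank at most one, and does not vanish on $D$. For any function $F$ of one variable,
\begin{equation}\label{eq:F}
\ddbar F(s)=(sF')'\gamma-sF'R_h,\qquad \sqrt{-1}\partial s\wedge\bar\partial s=s\gamma .
\end{equation}

Given $0<\epsilon\leq1$ and a Hermitian metric $\tilde h$ on $\mathcal O_M(D)$, write $\tilde s=\|S\|_{\tilde h}^2$ and
\[ \mu_\epsilon=\Big(\frac{\tilde s}{\tilde s+\epsilon^2}\Big)^{1-\beta}\mu,\qquad
\rho_\epsilon=\beta\int_0^s\frac{(r+\epsilon^2)^\beta-\epsilon^{2\beta}}{r}\,dr . \]
Then $\mu_\epsilon$ is a smooth volume form with $c\,\Omega\leq\mu_\epsilon\leq\mu$. The function $\rho_\epsilon$ is the regularization of Campana-Guenancia-P\u{a}un \cite{CGP}. It satisfies $0\leq\rho_\epsilon\leq s^\beta$ and tends to $s^\beta$ uniformly. We consider
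\begin{equation}\label{eq:smooth}
\dot\pe+\pe=\log\frac{e^{(n-\kappa)t}(\we)^n}{\mu_\epsilon},\qquad \we=\omega_t+\ddbar\pe,\qquad \pe(0)=k\rho_\epsilon .
\end{equation}
The initial form is K\"ahler by \eqref{eq:initial} below, and each $\omega_t$ is K\"ahler, so \eqref{eq:smooth} has a smooth solution for all time \cite{Ts,TiZh}. It satisfies $\partial_t\we=-\Ric(\we)-\we+\Theta$, where by \eqref{eq:F}, applied to $\tilde h$,
\[ \Theta=\wh-\ddbar\log\mu_\epsilon=\frac{(1-\beta)\epsilon^2}{\tilde s+\epsilon^2}\Big(\frac{\tilde\gamma}{\tilde s+\epsilon^2}+R_{\tilde h}\Big). \]

We use two choices of $\tilde h$, each with a form $\theta$ and a time $T$:
\begin{enumerate}
\item[(I)] $\tilde h$ is the pullback of a smooth metric on $\mathcal O_Y(D')$, $\theta=\wh$, and $T=\infty$;
\item[(II)] $\tilde h=h$, $\theta=\omega_0$, and $T=1$.
\end{enumerate}
If $h$ is itself a pullback, as in \cite[Section 2]{Ed}, then (I) with $\tilde h=h$ suffices. In both cases $-C\theta\leq R_{\tilde h}\leq C\theta$, and so for $t\leq T$
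\begin{equation}\label{eq:theta}
\Theta\geq-C\theta,\qquad \wh\leq C\theta,\qquad \theta\leq C\omega_t .
\end{equation}
Sections 3--6 treat the two cases at once.

Traces, norms and derivatives now refer to $\we$, and $\Box=\partial_t-\Delta$. Define
\[ u=\dot\pe+\pe,\qquad \psi=\tr\wh,\qquad P=\Ric(\we)-\Theta,\qquad \sigma=\tr P . \]
Differentiating \eqref{eq:smooth} in space and in time gives
\begin{equation}\label{eq:id}
P=-\ddbar u-\wh,\qquad \sigma=-\Delta u-\psi=-\kappa-\dot u ,
\end{equation}
and therefore
\begin{equation}\label{eq:box}
\Box u=\psi-\kappa,\qquad \Box\pe=u-\pe-n+\tr\omega_t .
\end{equation}

Next we record the initial data. Put
\[ q=s+\epsilon^2,\qquad p=q^\beta-\epsilon^{2\beta},\qquad v=q^{1-\beta},\qquad \alpha=\omega_0-k\beta pR_h . \]
Then $0\leq p\leq1$, and by \eqref{eq:F}
\begin{equation}\label{eq:initial}
\we(0)=\alpha+\frac{k\beta^2}{v}\gamma\geq\alpha\geq\tfrac12\omega_0 .
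\end{equation}
If $\tilde h=h$, then $\mu_\epsilon=\Omega/v$, and since $\gamma\wedge\gamma=0$,
\begin{equation}\label{eq:U}
u(x,0)=U(x,p,v),\qquad U=\log\frac{v\alpha^n+nk\beta^2\gamma\wedge\alpha^{n-1}}{\Omega}.
\end{equation}
As a function of the independent variables $(x,p,v)$, $U$ does not involve $\epsilon$. It is smooth near the compact set $\{0\leq p\leq1,\ s(x)^{1-\beta}\leq v\leq2\}$, because $v=0$ forces $x\in D$, where $\gamma\neq0$. On this set $U_v\geq c$. Changing $\tilde h$ multiplies $\mu_\epsilon$ by a factor bounded above and below. So in both cases
\begin{equation}\label{eq:u0}
|u(\cdot,0)|\leq C,
\end{equation}
and the upper bound for $u(\cdot,0)$ is independent of $k$.

We will use the maximum principle in the following form.

\begin{lem}\label{ode}
Let $f:M\times[t_0,t_1]\to[-\infty,\infty)$ be continuous. Suppose that wherever $f>0$ it is smooth and satisfies $\Box f\leq A-af^2$, with constants $A,a>0$. Then
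\[ f\leq\max\Big\{\sqrt{A/a},\ \max_Mf(\cdot,t_0)\Big\}\qquad\text{and}\qquad f\leq\sqrt{A/a}+\frac1{a(t-t_0)} . \]
\end{lem}

\begin{proof}
Let $y(t)$ be a constant larger than the first bound, or else the second bound. Then $f<y$ for $t$ near $t_0$, and $y'>A-ay^2$. At a first point where $f=y$ we would have $\Box f\geq y'>A-af^2$.
\end{proof}

\section{Lower Bound on Scalar Curvature}

\begin{prop}\label{lower}
On $M\times[0,\infty)$ we have $\Box\sigma=|P|^2+\sigma$. Consequently
\[ \sigma\geq-\frac n{1-e^{-t}}\qquad\text{and}\qquad\sigma\geq\min\Big\{-n,\ \min_M\sigma(\cdot,0)\Big\}. \]
\end{prop}

\begin{proof}
We have $\partial_t\we=-P-\we$, and $\partial_tP=\ddbar\sigma$ by \eqref{eq:id}. Differentiating $\sigma=\tr P$ gives the equation. Let $b=1-e^{-t}$ or $b=1$. In either case $\dot b+b=1$, so $|P|^2\geq\sigma^2/n$ yields $\Box(b\sigma)\geq\sigma(1+b\sigma/n)$. Hence $b\sigma\geq-n$ at any negative minimum of $b\sigma$ on $M\times[0,t_1]$ with $t>0$.
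\end{proof}

\section{Bounds on the Potentials}

We quote the following extension of Ko\l odziej's estimate, due to Demailly-Pali \cite{DP} and Eyssidieux-Guedj-Zeriahi \cite{EGZ}; see also \cite{GL}.

\begin{thm}\label{Linfty}
Let $m>1$ and $A>0$. Suppose that $\vartheta\leq A\omega_0$ is a K\"ahler form, that $f$ is smooth with $\vartheta+\ddbar f>0$, and that
\[ \frac{(\vartheta+\ddbar f)^n}{\int_M\vartheta^n}=F\omega_0^n,\qquad\|F\|_{L^m(\omega_0^n)}\leq A . \]
Then $\max f-\min f\leq C(M,\omega_0,m,A)$.
\end{thm}

\begin{prop}\label{potential}
On $M\times[0,\infty)$ we have $|\pe|+|u|\leq C$. For $t\geq\tau>0$ the bound can be taken to depend on $\tau$ but not on $k$.
\end{prop}

\begin{proof}
At a maximum of $\pe$ on $M\times[0,t_1]$ with $t>0$ we have $\pe\leq u$ and $\we\leq\omega_t$. By \eqref{eq:vol} and $\mu_\epsilon\geq c\,\Omega$, this gives $\pe\leq C$.

Choose $0<\delta\leq1$ with $\delta\wh\leq\omega_0$, and set $b=1-(1-\delta)e^{-t}\in[\delta,1]$ and $H=bu-\pe$. By \eqref{eq:box},
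\[ \Box H=-H+n-b\kappa-e^{-t}\tr(\omega_0-\delta\wh)\leq-H+n . \]
Since $H(\cdot,0)\leq C$, we obtain
\begin{equation}\label{eq:H}
bu\leq\pe+C,
\end{equation}
and in particular $u\leq C$.

By \eqref{eq:vol}, $\int_Me^u\mu_\epsilon=e^{(n-\kappa)t}\int_M\omega_t^n\geq c$. Thus at each time $\max_Mu\geq-C$, and \eqref{eq:H} gives $\max_M\pe\geq-C$. Moreover $(\we)^n/\int_M\omega_t^n\leq C\mu$, and $\mu$ has density in $L^m$ for $1<m<\frac1{1-\beta}$. Theorem \ref{Linfty} with $\vartheta=\omega_t$ now gives $|\pe|\leq C$.

For $t\geq\tau$, Proposition \ref{lower} shows that $\dot u=-\kappa-\sigma\leq C_\tau$. Since $e^tu=\partial_t(e^t\pe)$, at each point of $M$ we have
\[ e\pe(t+1)-\pe(t)=\int_0^1e^ru(t+r)\,dr\leq(e-1)\big(u(t)+C_\tau\big). \]
The left side is bounded, so $u\geq-C_\tau$ for $t\geq\tau$. No constant so far depends on $k$. Finally, $\Box u\geq-\kappa$ and \eqref{eq:u0} give $u\geq-C$ for $t\leq1$.
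\end{proof}

\section{The Schwarz Lemma}

This step follows Song-Tian \cite{SoTi07}, with the twisting form handled as in \cite{Ed}.

\begin{prop}\label{schwarz}
For $t\leq T$ we have
\[ \psi\leq C,\qquad \Theta\geq-C\we,\qquad \Box\psi\leq C-c|\nabla\psi|^2 . \]
\end{prop}

\begin{proof}
Let $\Phi$ be a holomorphic map from $M$ to a compact K\"ahler manifold, $\zeta$ the pullback of the target metric, and $y=\tr\zeta$. The computation in Yau's Schwarz lemma \cite{Yau} gives
\[ \Delta y\geq\langle\Ric(\we),\zeta\rangle+|\nabla d\Phi|^2-Cy^2,\qquad|\nabla y|^2\leq y|\nabla d\Phi|^2, \]
where $C$ bounds the bisectional curvature of the target. Since $\dot y=\langle P,\zeta\rangle+y$,
\begin{equation}\label{eq:schwarz}
\Box y\leq y+Cy^2-\langle\Theta,\zeta\rangle-|\nabla d\Phi|^2 .
\end{equation}

Take $\zeta=\theta$, so that $\Phi$ is $\pi$ or the identity. By \eqref{eq:theta}, $-\langle\Theta,\theta\rangle\leq Cy^2$, and hence $\Box\log y\leq1+Cy$ where $y>0$. By \eqref{eq:box}, \eqref{eq:theta} and Proposition \ref{potential}, $\Box\pe\geq cy-C$. So for a large constant $A$, the function $f=\log y-A\pe$ satisfies
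\[ \Box f\leq C-y\leq C-cf^2\qquad\text{where }f>0 . \]
As $f(\cdot,0)\leq C$ by \eqref{eq:initial}, Lemma \ref{ode} gives $\tr\theta\leq C$. The first two claims now follow from \eqref{eq:theta}. The third follows from them and \eqref{eq:schwarz} with $\zeta=\wh$.
\end{proof}

\section{Upper Bound on Scalar Curvature}

Fix $B\geq1$, independent of $\epsilon$, with $|u|\leq B$, and define
\[ w=16B^2+u^2,\qquad G=w|\nabla u|^2-\Delta u . \]
By \eqref{eq:id}, $\sigma\leq G$.

\begin{prop}\label{upper}
For $t\leq T$ we have $\Box G\leq C-cG^2$.
\end{prop}

\begin{proof}
Bochner's formula, \eqref{eq:box} and Proposition \ref{schwarz} give
\begin{align*}
\Box|\nabla u|^2&=-|\nabla\nabla u|^2-|\nabla\nb u|^2+|\nabla u|^2-\Theta(\nabla u,\nb u)+2\mathrm{Re}\langle\nabla\psi,\nabla u\rangle\\
&\leq-|\nabla\nabla u|^2-|\nabla\nb u|^2+C|\nabla u|^2+2|\nabla\psi||\nabla u|,\\
\Box w&=2u(\psi-\kappa)-2|\nabla u|^2\leq C-2|\nabla u|^2 .
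\end{align*}
The cross term in the product rule satisfies
\begin{align*}
2\big|\langle\nabla w,\nabla|\nabla u|^2\rangle\big|&\leq4B|\nabla u|^2\big(|\nabla\nabla u|+|\nabla\nb u|\big)\\
&\leq8B^2\big(|\nabla\nabla u|^2+|\nabla\nb u|^2\big)+|\nabla u|^4 .
\end{align*}
Since $16B^2\leq w\leq17B^2$, it follows that
\[ \Box\big(w|\nabla u|^2\big)\leq-8|\nabla\nb u|^2-|\nabla u|^4+C|\nabla u|^2+C|\nabla\psi||\nabla u| . \]
On the other hand, \eqref{eq:id} gives $|P|^2\leq2|\nabla\nb u|^2+2\psi^2$ and $\sigma\leq|\nabla\nb u|^2+n$. By Propositions \ref{lower} and \ref{schwarz},
\[ \Box(-\Delta u)=\Box\sigma+\Box\psi\leq3|\nabla\nb u|^2+C-c|\nabla\psi|^2 . \]
We add the last two inequalities and use $C|\nabla\psi||\nabla u|\leq c|\nabla\psi|^2+C'|\nabla u|^2$ to get
\[ \Box G\leq C-5|\nabla\nb u|^2-\tfrac12|\nabla u|^4\leq C-cG^2 . \qedhere \]
\end{proof}

\section{The Initial Metric}

The estimates above will give the theorem on $[\tau,\infty)$. To reach $t=0$ we need the following calculation. For related curvature estimates of the model metric, see \cite{CGP} and the appendix of \cite{JMR}.

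\begin{lem}\label{init}
Let $\tilde h=h$. At $t=0$ we have
\[ -C\big(1+q^{1-2\beta}\big)\leq\sigma\leq G\leq C \]
on $M$, and $\sigma\leq C-cq^{1-2\beta}$ in a fixed neighborhood of $D$.
\end{lem}

\begin{proof}
Put $N=\tr\gamma$ and $L=q^{-\beta}N$. As $\gamma$ has rank at most one, \eqref{eq:initial} gives
\[ N=\frac{v\tr_\alpha\gamma}{v+k\beta^2\tr_\alpha\gamma}. \]
Thus $N\leq Cv$ and $L\leq Cq^{1-2\beta}$ on $M$, while $L\geq cq^{1-2\beta}$ near $D$.

Since $\we(0)\geq\frac12\omega_0$, fixed smooth forms have bounded norm. For $0<a<1$, \eqref{eq:F} therefore gives
\[ |\nabla q^a|^2\leq q^{2a-1}N,\qquad a^2q^{a-1}N-C\leq\Delta q^a\leq q^{a-1}N+C . \]
Taking $a=\beta$ and $a=1-\beta$, we find
\[ |\nabla p|+|\Delta p|\leq C,\qquad|\nabla v|^2\leq vL,\qquad(1-\beta)^2L-C\leq\Delta v\leq L+C . \]
The chain rule applied to \eqref{eq:U} now yields
\[ |\nabla u|^2+|\Delta u-U_v\Delta v|\leq C(1+vL),\qquad c\leq U_v\leq C . \]
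Hence $\sigma=-\Delta u-\psi\geq-C(1+L)$, and $G\leq C+(C_1v-2c_1)L$ for some constants $C_1,c_1>0$. Where $C_1v\leq c_1$, this gives $G\leq C-c_1L$. Elsewhere $q$ is bounded below, so $L\leq C$. Thus $G\leq C-c_1L$ on all of $M$, and the lemma follows from the bounds on $L$.
\end{proof}

\section{Convergence}

We compare $\pe$ with $\varphi$ directly, using a logarithmic barrier along $D$ as in \cite{Ts,YZh}.

\begin{lem}\label{conv}
For either choice of $\tilde h$, $\pe\to\varphi$ locally uniformly on $(M\setminus D)\times[0,\infty)$ as $\epsilon\to0$.
\end{lem}

\begin{proof}
Fix $t_1<\infty$ and $0<\eta<\frac12$. Choose $0<\delta\leq\eta$ with $\delta R_h\leq\eta\omega_t$ for $t\leq t_1$. Let $(\varphi_1,\varphi_2)$ be $(\varphi,\pe)$ or $(\pe,\varphi)$, and write $u_i=\dot\varphi_i+\varphi_i$ and $\omega^{(i)}=\omega_t+\ddbar\varphi_i$. On $(M\setminus D)\times[0,t_1]$ consider
\[ W=(1-\eta)\varphi_1-\varphi_2+\delta\log s . \]
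Both potentials are bounded uniformly in $\epsilon$. So $W$ attains its maximum over a compact subset of $M\setminus D$ that does not depend on $\epsilon$. On this subset $\mu_\epsilon/\mu=1+o(1)$ as $\epsilon\to0$.

If the maximum occurs at $t=0$, then $W\leq k\max|\rho_\epsilon-s^\beta|=o(1)$. Otherwise, at the maximum point $\ddbar W\leq0$, that is,
\[ \omega^{(2)}\geq(1-\eta)\omega^{(1)}+\eta\omega_t-\delta R_h\geq(1-\eta)\omega^{(1)} . \]
By \eqref{eq:CMA} and \eqref{eq:smooth}, $u_1-u_2\leq2n\eta+o(1)$ there. Since also $\dot W\geq0$ and $s\leq1$,
\[ W\leq(1-\eta)u_1-u_2=(u_1-u_2)-\eta u_1=(1-\eta)(u_1-u_2)-\eta u_2 . \]
One of $u_1,u_2$ is the bounded function $u$, so $W\leq C\eta+o(1)$ with $C$ independent of $\eta$. Using both orderings, we obtain $|\pe-\varphi|\leq\eta(C+|\log s|)+o(1)$ for $t\leq t_1$. Let $\epsilon\to0$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
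Differentiating \eqref{eq:CMA} in time and recalling \eqref{eq:id}, we have on $M\setminus D$
\[ R=-\kappa-\dot\varphi-\ddot\varphi,\qquad \sigma=-\kappa-\dot\pe-\ddot\pe . \]
By Lemma \ref{conv}, $\sigma(x,\cdot)\to R(x,\cdot)$ as distributions on $(0,\infty)$ for each $x\notin D$. Since $R$ is continuous up to $t=0$, each of the following bounds for $\sigma$ passes to $R$.

(a) The lower bound is Proposition \ref{lower}. With choice (I), Proposition \ref{upper} and Lemma \ref{ode} give $\sigma\leq G\leq C(1+1/t)$ for all $t>0$. With choice (II), Lemma \ref{init} gives $G(\cdot,0)\leq C$, and the same two results give $\sigma\leq G\leq C$ for $t\leq1$.

(b) Here $q^{1-2\beta}$ is bounded. With choice (II), Lemma \ref{init} gives $\sigma(\cdot,0)\geq-C$, and so $\sigma\geq-C$ for all time by Proposition \ref{lower}.

(c) On compact subsets of $M\setminus D$ we have $\we(0)\to\omega^*$ smoothly by \eqref{eq:initial}, and $\Theta\to0$. Lemma \ref{init} then gives $R(\cdot,0)\leq C-cs^{1-2\beta}$ near $D$, which tends to $-\infty$ when $\beta>\frac12$.

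For the last assertion use choice (I). On $[\tau/3,\infty)$ the bounds of Proposition \ref{potential} are independent of $k$. Applying the second bound of Lemma \ref{ode} with $t_0=\tau/3$ in the proof of Proposition \ref{schwarz}, we get that proposition on $[2\tau/3,\infty)$ with constants independent of $k$. The same is then true of Proposition \ref{upper}, with $B$ a bound for $|u|$ on that interval. Lemma \ref{ode} with $t_0=2\tau/3$ gives $\sigma\leq C_\tau$ for $t\geq\tau$, and the lower bound is contained in (a).
\end{proof}

\end{document}
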